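\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{natbib}

\newtheorem{Assumption}{Assumption}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Corollary}{Corollary}
\newtheorem{example}{Example}

\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\pE}{\mathsf{E}}
\newcommand{\mv}[1]{\boldsymbol{#1}}
\DeclareMathOperator{\Cov}{Cov}

\title{\bf A short proof of the infill limits under spatial confounding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bolin and Wallin (2024) described the almost sure limit of the generalized least-squares estimator in a spatial regression with a misspecified covariate. Their theorem has three cases, in which the limit is the true coefficient, zero, or a random variable, and their proof rests on equivalence and singularity of Gaussian measures. We give a proof of less than a page that involves no change of measure. One identity for kriging interpolants shows that the bias is controlled by the Cauchy--Schwarz inequality and that the noise is a Brownian motion run backwards in time. The first two cases are obtained in full, under the weakest possible convention on point values of the covariate. The third case is false as printed, as we show by an example with a Mat\'ern covariance and a continuous mean. We prove its conclusion under a necessary and sufficient condition, which holds wherever the original argument applies.
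\end{abstract}

\section{Introduction}
Measuring the effect of a covariate from spatially indexed data is a routine task in the environmental and health sciences. With one covariate $X$ and locations $s_1,\ldots,s_n$, the usual working model is
\begin{equation}\label{eq:model}
Y(s_i)=\beta X(s_i)+\epsilon(s_i),\qquad i=1,\ldots,n,
\end{equation}
where $\epsilon$ is a centered Gaussian field with known covariance function $\varrho$. Maximizing the likelihood gives the generalized least-squares estimator
\begin{equation}\label{eq:gls}
\hat\beta_n=\frac{\mv X^\top\mv\Sigma_n^{-1}\mv Y}{\mv X^\top\mv\Sigma_n^{-1}\mv X},
\qquad (\mv\Sigma_n)_{ij}=\varrho(s_i,s_j),
\end{equation}
where $\mv X$ and $\mv Y$ collect the values at the $n$ locations. The ways in which $\epsilon$ can distort this estimator are studied under the name of spatial confounding, following \citet{reich2006} and \citet{paciorek2010}.

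\citet{BW2024} considered data whose mean involves a transformed covariate $\cS X$, for instance a smoothed one, while the analyst fits \eqref{eq:model}. Their Theorem~1 describes the limit of $\hat\beta_n$ as the locations fill a compact domain. Its most striking part says that $\hat\beta_n\to0$ when $\cS X$ lies in the Cameron--Martin space of $\epsilon$ and $X$ does not. The proof combines the Feldman--H\'ajek theorem, a limit theorem for likelihood ratios, the Cameron--Martin formula and a concavity argument.

We work directly with \eqref{eq:gls}. Let $v_n$ be its denominator and $X_n$ the kriging interpolant of $X$. In the Cameron--Martin inner product,
\begin{equation}\label{eq:key}
(X_k,X_n)_{\cC}=v_n\qquad\text{for }k\ge n .
\end{equation}
This identity shows that $v_n$ stays bounded exactly when $X$ is in the Cameron--Martin space. It also shows that the random part of $\hat\beta_n$ is a Brownian motion evaluated at time $1/v_n$. All three cases follow from these two facts.

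The printed theorem needs two qualifications. First, it treats $X$ as an element of $L_2$, whereas the estimator uses point values, so the two must be linked. We use a link that holds for every almost everywhere continuous covariate and that is necessary for the first two cases. Second, the third case cannot be proved as printed, because it is false even for continuous functions. We determine exactly when its conclusion holds. All our references to the theorem concern the arXiv version of March 2024. We have not consulted the later journal version \citep{BW2026} and make no claim about its wording.

Section~\ref{sec:main} states the results, first in general and then for Mat\'ern covariances. Section~\ref{sec:disc} compares the two proofs and credits the earlier ideas that we use. The proofs are in the appendix, starting with that of the main theorem, which relies on no auxiliary lemma.

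\section{Theoretical setup and main results}\label{sec:main}
We first treat a general compact metric space. We then examine the condition in the third case for Mat\'ern covariances.

\subsection{General results}
Let $\cX$ be an infinite, connected, compact metric space with a finite, strictly positive Borel measure $\nu$, and write $L_2=L_2(\cX,\nu)$. Let $\epsilon$ be a centered, measurable Gaussian process on $\cX$ whose covariance function $\varrho$ is continuous and strictly positive definite. Its covariance operator is $\cC w=\int\varrho(\cdot,t)w(t)\,\mathrm d\nu(t)$. The Cameron--Martin space is $\cH=\cC^{1/2}(L_2)$, with inner product $(f,g)_\cC=(\cC^{-1/2}f,\cC^{-1/2}g)_{L_2}$ and induced norm $\|\cdot\|_\cC$. Inverses take values in the orthogonal complement of $\ker\cC$.

Elements of $\cH$ are always evaluated through their continuous representatives. Then $\cH$ is the reproducing kernel Hilbert space of $\varrho$ \citep[Theorem~4.51]{SC2008}, that is, the functions $\varrho(\cdot,s)$ span a dense subspace and
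\[
h(s)=(h,\varrho(\cdot,s))_\cC,\qquad h\in\cH,\ s\in\cX .
\]
\citet{BW2024} make this identification without listing continuity of $\varrho$. The proof of Theorem~\ref{thm:main} needs continuity for nothing else.

We recall the meaning of the pairings in the theorem. The rule $\varrho(\cdot,s)\mapsto\epsilon(s)$ preserves inner products, so it extends to a linear isometry $h\mapsto(\epsilon,h)_\cC$ from $\cH$ into the centered Gaussian variables. If $X\in\cC(L_2)$ and $w=\cC^{-1}X$, then $(f,X)_\cC=(f,w)_{L_2}$ for $f\in\cH$, and this formula defines $(f,X)_\cC$ for all $f\in L_2$. The two readings of $(\epsilon,X)_\cC$ agree almost surely. Indeed, by Fubini's theorem $(\epsilon,w)_{L_2}$ has variance $\|X\|_\cC^2$ and covariance $X(s)$ with $\epsilon(s)$, so its mean square distance from the image of $X$ under the isometry is zero.

The data are generated as in \citet{BW2024}.

\begin{Assumption}\label{ass:data}
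The process $Y=m+\beta\cS X+\epsilon$ is observed at distinct locations $s_1,s_2,\ldots$ that accumulate at every point of $\cX$. Here $m\in\cH$, $\cS$ is an operator on $L_2$, the functions $X$ and $\cS X$ are bounded, and $X\ne0$ in $L_2$.
\end{Assumption}

The link between $X$ and its point values is the following.

\begin{Assumption}\label{ass:points}
If $h\in\cH$ and $h(s_i)=X(s_i)$ for all $i$, then $h=X$ $\nu$-almost everywhere.
\end{Assumption}

Since $h$ is continuous and the locations are dense, this holds whenever $X$ is continuous at $\nu$-almost every point. In particular it is automatic for $X\in\cH$.

For functions $f$ and $g$, let $\mv f$ and $\mv g$ be their vectors of values at $s_1,\ldots,s_n$, and put
\[
\langle f,g\rangle_n=\mv f^\top\mv\Sigma_n^{-1}\mv g,\qquad
\Pi_nf=\sum_{i=1}^n(\mv\Sigma_n^{-1}\mv f)_i\,\varrho(\cdot,s_i),\qquad
v_n=\langle X,X\rangle_n .
\]
The kriging interpolant $\Pi_nf$ lies in $\cH$ and equals $f$ at $s_1,\ldots,s_n$. The maximum likelihood estimator under \eqref{eq:model} is $\hat\beta_n=\langle Y,X\rangle_n/v_n$. Taking $h=0$ in Assumption~\ref{ass:points} shows that $v_n>0$ for all large $n$, and we consider only such $n$.

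\begin{Theorem}\label{thm:main}
Under Assumptions~\ref{ass:data} and~\ref{ass:points}, the following hold.
\begin{enumerate}[(i)]
\item If $\cS X\notin\cH$ and $\cS X-X\in\cH$, then $\hat\beta_n\to\beta$ almost surely.
\item If $\cS X\in\cH$ and $\cS X-X\notin\cH$, then $\hat\beta_n\to0$ almost surely.
\item Let $X\in\cC(L_2)$, or let both $X$ and $\cS X$ belong to $\cH$. Then $\beta_\infty=(Y,X)_\cC/\|X\|_\cC^2$ is Gaussian with finite mean $(m+\beta\cS X,X)_\cC/\|X\|_\cC^2$, and $\hat\beta_n\to\beta_\infty$ almost surely if and only if
\begin{equation}\label{eq:cond}
\beta\,\langle\cS X,X\rangle_n\to\beta\,(\cS X,X)_\cC .
\end{equation}
Condition \eqref{eq:cond} holds whenever $\cS X\in\cH$.
\end{enumerate}
\end{Theorem}

Parts (i) and (ii) are those of \citet{BW2024}. Their part (iii) asserts the convergence for every $X\in\cC(L_2)$, without \eqref{eq:cond}; Proposition~\ref{prop:counter} below refutes this. The next result shows that Assumption~\ref{ass:points} excludes no situation in which (i) or (ii) is true.

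\begin{Proposition}\label{prop:necessary}
If Assumption~\ref{ass:data} holds and Assumption~\ref{ass:points} fails, then either $\hat\beta_n$ is undefined for every $n$, or it does not converge in probability to any constant.
\end{Proposition}

Boundedness of $X$ does not rule this out. On $[0,1]$ with Lebesgue measure, take $\varrho(s,t)=1+\min(s,t)$, $s_1=0$, $m=0$ and $\cS$ the identity. Let $X$ be the indicator of an open set of measure less than one that contains every $s_i$. The hypotheses of (i) hold, but $\mv X$ is the first column of $\mv\Sigma_n$, so $\hat\beta_n=\beta+\epsilon(0)$ for every $n$.

The proof of the theorem also gives a finite-sample bound. In cases (i) and (ii) the mean of $Y$ is $bX+h$ with $h\in\cH$, where
\begin{equation}\label{eq:bh}
(b,h)=\bigl(\beta,\ m+\beta(\cS X-X)\bigr)\ \text{ in (i)},\qquad
(b,h)=(0,\ m+\beta\cS X)\ \text{ in (ii)}.
\end{equation}

\begin{Corollary}\label{cor:rate}
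In cases (i) and (ii) of Theorem~\ref{thm:main}, for every $x>0$,
\[
\bbP\Bigl(\sup_{k\ge n}|\hat\beta_k-b|>\frac{\|h\|_\cC+x}{\sqrt{v_n}}\Bigr)\le2e^{-x^2/2}.
\]
\end{Corollary}

The extension to measurement noise \citep[Corollary~1]{BW2024} comes from the same argument.

\begin{Corollary}\label{cor:noise}
Let Assumption~\ref{ass:data} hold with $X$ continuous $\nu$-almost everywhere. Add to the observations independent centered Gaussian errors of variance $\sigma_e^2>0$, independent of $\epsilon$, and replace $\mv\Sigma_n$ by $\mv\Sigma_n+\sigma_e^2\mv I$ in \eqref{eq:gls}. Then (i) and (ii) remain true.
\end{Corollary}

\subsection{Mat\'ern covariance functions}
Let $X\in\cC(L_2)$ and $w=\cC^{-1}X$. The reproducing property gives
\[
\langle f,X\rangle_n=(\Pi_nf,X)_\cC=(\Pi_nf,w)_{L_2}
\]
for every function $f$. Hence \eqref{eq:cond} holds whenever the kriging interpolants of $\cS X$ converge to $\cS X$ in $L_2$. This can happen far outside $\cH$.

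\begin{example}
Let $\varrho(s,t)=e^{-\kappa|s-t|}$ on a compact interval, with $\kappa>0$. Between neighboring locations $a<a'$, the interpolant is a combination of $e^{\pm\kappa s}$, so
\[
\Pi_nf(s)=\frac{\sinh(\kappa(a'-s))f(a)+\sinh(\kappa(s-a))f(a')}{\sinh(\kappa(a'-a))}.
\]
Beyond an outermost location $a$ it equals $e^{-\kappa|s-a|}f(a)$. The weights are nonnegative, and their sum tends to one uniformly as the gaps shrink. Thus $\Pi_nf\to f$ uniformly for continuous $f$, and \eqref{eq:cond} holds for every continuous $\cS X$ and every dense sequence of locations.
\end{example}

\begin{example}
Let $\varrho$ be a Mat\'ern covariance on the closure of a bounded Lipschitz domain in $\mathbb R^d$. Suppose that the locations are quasi-uniform, meaning that the ratio of fill distance to separation distance is bounded in $n$. \citet{EVH2025} show that $\Pi_nf\to f$ in $L_2$ for every continuous $f$, which gives \eqref{eq:cond} for continuous $\cS X$. Their result is used only in this example.
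\end{example}

With smoothness $3/2$ and irregular locations, the conclusion can fail.

\begin{Proposition}\label{prop:counter}
Let $\cX=[0,1]$ with Lebesgue measure, and take
\[
\varrho(s,t)=(1+|s-t|)e^{-|s-t|},\qquad m=0,\qquad\beta=1,\qquad X=\cC1 .
\]
Let $\cS$ be any operator, for instance one of rank one, with $\cS X(s)=\sqrt s$. There is a sequence of locations satisfying Assumptions~\ref{ass:data} and~\ref{ass:points} for which $\limsup_n|\hat\beta_n|=\infty$ almost surely.
\end{Proposition}

Here $X\in\cC(L_2)$, and $\beta_\infty=\int_0^1Y\big/\int_0^1X$ is finite. The reason for the divergence is that two very close locations act as an observation of a derivative, and $\sqrt s$ has infinite slope at zero.

\section{Discussion}\label{sec:disc}
Beyond the definition of $\cH$, the proof of Theorem~\ref{thm:main} uses the Cauchy--Schwarz inequality, completeness and the continuity of Brownian paths. It needs no dichotomy for Gaussian measures, no likelihood ratios, and no passage from convergence of likelihoods to convergence of their maximizers. It also proves the step from dense point observations to the function space, which is implicit in \citet{BW2024}.

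The original proof of (iii) maximizes a Radon--Nikodym derivative between the true and the fitted law. If $X\in\cH$ and $\beta\cS X\notin\cH$, the true law is singular to every fitted law, and that derivative does not exist. The argument therefore applies only when $\beta\cS X\in\cH$, and then \eqref{eq:cond} holds. The one application of (iii) in that paper, the last case of its Corollary~4, has $\cS X\in\cH$ and is unaffected.

The ingredients of our proof are classical. The reproducing kernel treatment of regression with correlated errors, including $v_n=\|\Pi_nX\|_\cC^2$, goes back to \citet{parzen1961} and \citet{SY1966}. The description of $\cH$ by boundedness of $v_n$ is also well known; \citet[Section~2]{EVH2025} give a recent account that includes the Cauchy sequence argument used below. The Brownian covariance structure of nested least-squares estimators is standard in group sequential analysis \citep{JT1997}, and \citet{MRS2016} used independent increments to prove strong consistency of a correctly specified Gaussian drift estimator. What we add is the combination of these facts into a proof of the theorem of Bolin and Wallin, together with the correction of its third case. The counterexample is in the spirit of the divergence of cubic spline interpolants on irregular meshes \citep{nord1967}. Related difficulties for kriging of continuous functions are discussed by \citet{VB2009}.

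Other recent work treats different models or sampling schemes. \citet{GOD2025} prove consistency when the covariate has non-spatial variation, and \citet{DS2025} study when the slope between two Gaussian fields can be estimated. \citet{huang2026} recovers the vanishing of the estimator for eigenbasis observations, and \citet{bolin2026} removes the bias by matching operators. We know of no other proof of the theorem for point observations.

We leave open whether \eqref{eq:cond} holds almost surely for Mat\'ern covariances, $X\in\cC(L_2)$ and continuous $\cS X$ when the locations are independent and uniformly distributed.

\appendix
\section{Collected proofs}
\subsection{General results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $X_n=\Pi_nX$. By the reproducing property and the definition of $(\epsilon,\cdot)_\cC$,
\begin{equation}\label{eq:rep}
\langle h,X\rangle_n=(h,X_n)_\cC\quad(h\in\cH),\qquad
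\langle\epsilon,X\rangle_n=(\epsilon,X_n)_\cC .
\end{equation}
For $k\ge n$, the function $h=X_k$ equals $X$ at $s_1,\ldots,s_n$. Hence $(X_k,X_n)_\cC=v_n$, which is \eqref{eq:key}. In particular $\|X_n\|_\cC^2=v_n$ and $\|X_k-X_n\|_\cC^2=v_k-v_n$, so $v_n$ increases to a limit $v\in(0,\infty]$.

\emph{The denominator.} If $v<\infty$, then $(X_n)$ is a Cauchy sequence in $\cH$. Convergence in $\cH$ implies pointwise convergence, so the limit equals $X$ at every $s_i$. By Assumption~\ref{ass:points} the limit is $X$. Thus $X\in\cH$, $X_n\to X$ in $\cH$, and $v=\|X\|_\cC^2$. Conversely, if $X\in\cH$, then $v_n=(X,X_n)_\cC\le\|X\|_\cC\sqrt{v_n}$, so $v<\infty$.

\emph{The noise.} The sequence $Z_n=(\epsilon,X_n)_\cC/v_n$ is centered Gaussian, and by \eqref{eq:key},
\[
\Cov(Z_n,Z_k)=\frac{v_n}{v_nv_k}=\min\Bigl(\frac1{v_n},\frac1{v_k}\Bigr),\qquad k\ge n .
\]
So $(Z_n)$ has the same law as the sequence $(B(1/v_n))$, where $B$ is a standard Brownian motion. Since $B$ is continuous and $B(0)=0$, the sequence $Z_n$ converges almost surely, and its limit is $0$ if $v=\infty$. If $v<\infty$, its limit is the mean square limit $(\epsilon,X)_\cC/\|X\|_\cC^2$.

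\emph{Cases (i) and (ii).} In both cases $X=\cS X-(\cS X-X)\notin\cH$, so $v=\infty$. Write $Y=bX+h+\epsilon$ as in \eqref{eq:bh}. By \eqref{eq:rep} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:bound}
|\hat\beta_n-b|=\Bigl|\frac{(h,X_n)_\cC}{v_n}+Z_n\Bigr|\le\frac{\|h\|_\cC}{\sqrt{v_n}}+|Z_n|\to0\quad\text{almost surely}.
\end{equation}

\emph{Case (iii).} Now $X\in\cH$, so $X_n\to X$ in $\cH$ and $v_n\to\|X\|_\cC^2$. Compare
\[
\hat\beta_n=\frac{(m,X_n)_\cC+\beta\langle\cS X,X\rangle_n}{v_n}+Z_n,\qquad
\beta_\infty=\frac{(m,X)_\cC+\beta(\cS X,X)_\cC}{\|X\|_\cC^2}+\frac{(\epsilon,X)_\cC}{\|X\|_\cC^2}.
\]
The second formula shows that $\beta_\infty$ is Gaussian with the stated mean. The quantities $(m,X_n)_\cC$, $v_n$ and $Z_n$ converge to their counterparts in that formula, so $\hat\beta_n\to\beta_\infty$ almost surely if and only if \eqref{eq:cond} holds. If $\cS X\in\cH$, then $\langle\cS X,X\rangle_n=(\cS X,X_n)_\cC\to(\cS X,X)_\cC$.
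\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:necessary}]
Some $h\in\cH$ equals $X$ at every $s_i$, so $v_n=(h,X_n)_\cC\le\|h\|_\cC\sqrt{v_n}$. Whenever $\hat\beta_n$ is defined, it is Gaussian with variance $1/v_n\ge\|h\|_\cC^{-2}$. Its densities are therefore uniformly bounded, which excludes convergence in probability to a constant.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rate}]
By \eqref{eq:bound} and the monotonicity of $v_k$, the probability is at most $\bbP(\sup_{t\le1/v_n}|B(t)|>x/\sqrt{v_n})$. By the reflection principle, this is at most $4\,\bbP(B(1)>x)\le2e^{-x^2/2}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:noise}]
Regard the data as a process on $\bbN$ with covariance $\varrho(s_i,s_j)+\sigma_e^2\,1(i=j)$. By the theorems on restrictions and sums of kernels \citep{aronszajn1950}, its reproducing kernel Hilbert space $\widetilde\cH$ consists of the sequences $(g(s_i)+\ell_i)_i$ with $g\in\cH$ and $\ell\in\ell_2$. The proof of \eqref{eq:bound} applies with $\widetilde\cH$ in place of $\cH$: Assumption~\ref{ass:points} is trivial because every index is observed, and $(h(s_i))_i\in\widetilde\cH$. It remains to check that $(X(s_i))_i\notin\widetilde\cH$. Otherwise $X(s_i)-g(s_i)\to0$ for some $g\in\cH$. The locations accumulate everywhere, so $X=g$ at every continuity point of $X$. This contradicts $X\notin\cH$.
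\end{proof}

\subsection{Mat\'ern covariance functions}

\begin{proof}[Proof of Proposition~\ref{prop:counter}]
Write $f(s)=\sqrt s$. Integration gives
\[
X(s)=4-(2+s)e^{-s}-(3-s)e^{s-1}.
\]
For a finite set $D\subset[0,1]$, define $\Pi_D$ and $\langle\cdot,\cdot\rangle_D$ as before with $D$ as the set of locations. Put $R_Dg=g-\Pi_Dg$ and $k_D(\cdot,t)=R_D[\varrho(\cdot,t)]$. For $t\notin D$, the number $\sigma_D^2(t)=k_D(t,t)>0$ is the kriging variance at $t$, and
\begin{equation}\label{eq:update}
\Pi_{D\cup\{t\}}\,g=\Pi_Dg+\frac{R_Dg(t)}{\sigma_D^2(t)}\,k_D(\cdot,t).
\end{equation}
Indeed, the right side is a combination of the $\varrho(\cdot,u)$ with $u\in D\cup\{t\}$, and it equals $g$ on that set. Take $g=f$ and form the inner product with $X\in\cH$. Since $(k_D(\cdot,t),X)_\cC=X(t)-\langle\varrho(\cdot,t),X\rangle_D=R_DX(t)$, we obtain
\begin{equation}\label{eq:increment}
\langle f,X\rangle_{D\cup\{t\}}=\langle f,X\rangle_D+\frac{R_Df(t)\,R_DX(t)}{\sigma_D^2(t)} .
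\end{equation}
The functions $X$ and $\varrho(\cdot,u)$ are continuously differentiable, and hence so are all interpolants.

\emph{Step 1. By adding at most one point to a finite set $D\ni0$, we can arrange that $(R_DX)'(0)\ne0$.} For suitable constants $c_u$,
\[
\psi(t):=\partial_sk_D(s,t)\big|_{s=0}=te^{-t}-\sum_{u\in D}c_u\varrho(u,t).
\]
Suppose that $\psi\equiv0$ on $[0,1]$. The third derivative of $\varrho(u,\cdot)$ jumps at $u$ and nowhere else, so $c_u=0$ for $u\in(0,1)$. Then $te^{-t}$ is a combination of $(1+t)e^{-t}$ and $(2-t)e^{t}$, which is impossible. Hence $\psi$ has no zero on some open interval $J$ disjoint from $D$. On $J$, the function $R_DX$ equals $4$ plus a combination of $e^{\pm t}$ and $te^{\pm t}$, so $R_DX(t)\ne0$ for some $t\in J$. For this $t$, \eqref{eq:update} gives
\[
(R_{D\cup\{t\}}X)'(0)-(R_DX)'(0)=-\frac{R_DX(t)\,\psi(t)}{\sigma_D^2(t)}\ne0 .
\]
So at least one of the two derivatives is nonzero.

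\emph{Step 2. If $0\in D$ and $c=(R_DX)'(0)\ne0$, then $|\langle f,X\rangle_{D\cup\{t\}}|\to\infty$ as $t\downarrow0$.} Both $R_DX$ and $\Pi_Df$ vanish at $0$, so $R_DX(t)=ct+o(t)$ and $R_Df(t)=\sqrt t+O(t)$. Kriging is at least as accurate as predicting $\epsilon(t)$ by $\epsilon(0)$, so
\[
0<\sigma_D^2(t)\le\pE\bigl(\epsilon(t)-\epsilon(0)\bigr)^2=2\int_0^tue^{-u}\,\mathrm du\le t^2 .
\]
The last term of \eqref{eq:increment} therefore has modulus at least $(|c|+o(1))\,t^{-1/2}$.

\emph{Step 3. The locations.} Enumerate the rationals of $[0,1]$ as $q_1,q_2,\ldots$ and start with $s_1=0$. At stage $j$, append $q_j$ unless it is already present. Next append the point from Step~1, if one is needed. Finally use Step~2 to append a point that makes $|\langle f,X\rangle_n|>j$. The locations are distinct and accumulate everywhere, and Assumption~\ref{ass:points} holds because $X$ is continuous. By the proof of Theorem~\ref{thm:main},
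\[
\hat\beta_n=\frac{\langle f,X\rangle_n}{v_n}+Z_n,
\]
where $v_n\le\|X\|_\cC^2$ and $Z_n$ converges almost surely. Since $\langle f,X\rangle_n$ is unbounded, $\limsup_n|\hat\beta_n|=\infty$ almost surely.
\end{proof}

\end{document}
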